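\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage{times}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thmno}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\bs}{\backslash}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\half}{\tfrac12}
\newcommand{\nm}{|\cdot|}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
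\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Toroidal automorphic forms and Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F12, 11F67, 11F70, 11R42}

\begin{abstract}
\noindent An automorphic form on $\PGL_2$ over a number field is called toroidal if all its translates integrate to zero along every non-split torus. Cornelissen and Lorscheid described these forms in terms of zeros of $L$-series, using double Dirichlet series, Waldspurger's formula and a non-vanishing theorem of Friedberg and Hoffstein.

We give a proof that needs none of these. Poisson summation on the matrices of trace zero, with one test function computed over a finite field, carries the vanishing from the non-split orbits to the split and nilpotent ones. There the $L$-series appear as the integrals of Hecke and Tate.

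The original statement needs a correction at certain reducible principal series outside the open critical strip. We determine the toroidal forms in those cases as well.
\end{abstract}

\maketitle

\section{Introduction}

By a formula that goes back to Hecke, integrating an Eisenstein series along the torus of a quadratic extension of a number field $F$ produces an $L$-series of that extension. These $L$-series share a factor, an $L$-series of $F$, and so each zero of this factor gives an automorphic form whose integrals along all non-split tori vanish. Zagier \cite{Zagier} proposed to study the space of all such \emph{toroidal} forms, and Cornelissen and Lorscheid \cite{CL} described it. The hard part is to show that there are no unexpected toroidal forms. In \cite{CL}, this is deduced from the non-vanishing of quadratic twists of $L$-series.

In this paper, we prove the theorem of \cite{CL} directly. By the functional equation, it suffices to consider Eisenstein series for idele class characters $\chi$ with $\Re\chi\geq0$. We call such a $\chi$ \emph{exceptional} if some local factor of $L(\chi^{-1},s)$ has a pole at $s=\frac12$. This does not happen in the open critical strip $\Re\chi<\frac12$, nor when the principal series of $\chi$ is irreducible.

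\begin{thmno}
Over any number field, the space of toroidal forms is the direct sum of its intersections with the cuspidal representations $\pi$ and with the spaces $\cA_\chi$ of Laurent coefficients of Eisenstein series at $\chi$. Moreover:
\begin{enumerate}
\item \textup{(cf.\ Theorem \ref{Eis})} If $\chi$ is not exceptional, the toroidal forms in $\cA_\chi$ are spanned by the derivatives of Eisenstein series of order less than $\ord_{s=0}L(\chi,\frac12+s)$. For exceptional $\chi$, this bound has to be replaced by a count of places \textup{(cf.\ Theorem \ref{exc})}.
\item \textup{(cf.\ Theorem \ref{nores})} A non-zero residue of an Eisenstein series is never toroidal, and neither are its derivatives.
\item \textup{(cf.\ Theorem \ref{cusp})} If $L(\pi,\frac12)=0$, every form in $\pi$ is toroidal. Otherwise, only $0$ is.
\end{enumerate}
\end{thmno}

The idea is as follows. The stabilizer in $\PGL_2$ of a non-zero matrix of trace zero is a non-split torus, a split torus or a unipotent group. A form is toroidal when it is orthogonal to the Poincar\'e series on all orbits of the first kind. If the Fourier transform of a test function is supported on elliptic elements at one place, Poisson summation writes its Poincar\'e series on \emph{any} orbit as a sum of series of the first kind (Proposition \ref{key}). On a split orbit, the resulting orthogonality relation is the vanishing of Hecke's integral for $L(\pi,\frac12)$. On the nilpotent orbit, it is the vanishing of Tate's integral for $L(\chi^{-1},\frac12)$, to the correct order. No series of twists has to be constructed, continued or estimated.

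\begin{remark}
Exceptional characters are not singled out in \cite{CL}, where the global principal series is taken to be irreducible for $\chi^2\neq\nm^{\pm1}$. They have to be: the holomorphic Eisenstein series of weight $6$ for $\SL_2(\mathbf Z)$ is toroidal, although $\zeta(3)\neq0$ (Remark \ref{examples}). Section \ref{sec:exc} supplies this correction and is not used elsewhere. We count derivatives as in the abstract of \cite{CL}, so that a zero of order $m$ contributes those of order $0,\dots,m-1$. We do not assume that $\chi$ is of finite order up to a power of the norm.
\end{remark}

\begin{remark}
For Eisenstein series, the proof in \cite{CL} continues a weighted double Dirichlet series to $\mathbf C^2$ by the method of \cite{FHL}; see \cite{Lorscheid} for function fields. For cusp forms, it combines Waldspurger's formula and local criteria \cite{Wald85} with the theorem of Friedberg and Hoffstein \cite{FH}. Suzuki and Wakatsuki \cite{SW} later obtained non-zero toric periods from $L(\pi,\frac12)\neq0$ without \cite{FH}. They use the zeta function of an eight-dimensional prehomogeneous space, Waldspurger's formula and a bound towards the Ramanujan conjecture. Those methods give more information than the theorem asks for. We use only the general facts (A)--(D) of Section \ref{sec:def} and, for one implication in (3), the existence of the Weil representation.
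\end{remark}

\begin{remark}
Several of our tools are borrowed. Sums over matrices of trace zero form the kernel of Shintani's lift \cite{Shintani}. Test functions with elliptic support are the device of the simple trace formula, used together with Poisson summation on Lie algebras in \cite{Wald97}. The sum in Lemma \ref{test} is the simplest of Springer's trigonometric sums \cite{Springer}, and the sums $\xi$ in Lemma \ref{nil} are those of Connes' spectral realization of zeros \cite{Connes}. The nearest relative of our argument that we know is Bruinier's proof \cite{Bruinier} of a theorem of Vign\'eras on holomorphic forms of half-integral weight, where a condition on the support of the coefficients at one prime forces an Eisenstein eigenvalue at that prime. Finally, the two implications that \emph{produce} toroidal forms from zeros are due to Hecke and Zagier \cite{Zagier} and to Waldspurger \cite{Wald80}. We include short versions of their arguments.
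\end{remark}

\section{Automorphic forms and their toroidal integrals}\label{sec:def}

\begin{notation}
We write $\A$ for the adeles of $F$ and fix a non-trivial character $\psi$ of $\A/F$. A finite place $v$ has valuation ring $\cO_v$, maximal ideal $\fp_v$ of norm $q_v$, and a uniformizer $\varpi_v$, which we choose in $F$. Let $G=\PGL_2$, with standard maximal compact subgroup $K=\prod K_w$ and Borel subgroup $B=AN$, where $A$ consists of the $a(t)=\mat t001$ and $N$ of the $n(b)=\mat 1b01$. Put $[H]=H(F)\bs H(\A)$. The letter $S$ denotes a finite set of places that contains the infinite ones. All $L$-series are complete, and $L^S$ omits the factors in $S$. The symbols $\Res$ and $\ord$ refer to $s=0$. We suppress positive constants that depend only on the normalization of measures.
\end{notation}

\begin{df}
Let $\cA$ be the space of $K$-finite automorphic forms on $[G]$. For $f\in\cA$ and $H\subset G$, put $f_H(g)=\int_{[H]}f(hg)\,dh$. We call $f$ \emph{toroidal} if $f_T=0$ for every non-split torus $T\subset G$ over $F$. These forms make up a subrepresentation $\cA_\tor$ of $\cA$. The quadratic character attached to $T$ is denoted by $\chi_T$.
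\end{df}

\begin{notation}
For a character $\chi:F^\times\bs\A^\times\to\mathbf C^\times$, define $\Re\chi$ by $|\chi|=\nm^{\Re\chi}$. The principal series $\cP(\chi)$ consists of the smooth $K$-finite functions $\varphi$ on $G(\A)$ with
$$\varphi(n(b)a(t)g)=\chi(t)|t|^{1/2}\varphi(g).$$
Let $\varphi_s\in\cP(\chi\nm^s)$ agree with $\varphi$ on $K$. A \emph{section} through $\cP(\chi)$ is a finite sum $\Psi_s=\sum c_i(s)\varphi_{i,s}$ with meromorphic $c_i$. Its Eisenstein series is $E(\Psi_s)(g)=\sum_{\gamma\in B(F)\bs G(F)}\Psi_s(\gamma g)$, continued meromorphically. We expand the completed series as
$$E^*(\varphi_s):=L(\chi^2,1+2s)\,E(\varphi_s)=\sum_n E^{(n)}(\varphi)\,s^n .$$
For $\Re\chi\geq0$, let $\cA_\chi$ be the span of all $E^{(n)}(\varphi)$ with $\varphi\in\cP(\chi)$. Equivalently, it is the space of all $\Res E(\Psi_s)$.
\end{notation}

We use the following standard facts.

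\begin{enumerate}
\item[(A)] (\cite{WeilBNT}) The poles of $L(\chi,s)$ are simple and lie where $\chi\nm^s$ is $1$ or $\nm$. There are no zeros with $\Re\chi+\Re s\geq1$. By the functional equation,
$$m(\chi):=\ord L(\chi,\half+s)=\ord L(\chi^{-1},\half-s).$$
\item[(B)] (\cite{GJ}) If $M$ is the intertwining operator, then $M\Psi_{-s}$ is a section through $\cP(\chi^{-1})$, and
$$E(\Psi_s)_N=\Psi_s+M\Psi_s,\qquad E(M\Psi_s)=E(\Psi_s).$$
For $\Re\chi\geq0$, the series $E^*(\varphi_s)$ is holomorphic at $0$ unless $\chi=\eta\nm^{1/2}$ with $\eta^2=1$. In that case the pole is at most simple, and the residue is a multiple of $\eta\circ\det$.
\item[(C)] (\cite[\S\S10--11]{JL}) Cusp forms decrease rapidly, and the local components of an irreducible cuspidal $\pi$ are infinite-dimensional. For $f\in\pi$, the integral $\int_{F^\times\bs\A^\times}f(a(t)g)|t|^s\,d^\times t$ is $L(\pi,\frac12+s)$ times an entire function, which has no zeros for $g=1$ and suitable $f$.
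\item[(D)] (\cite{Franke}, \cite[Thm.\ 4.4]{JS}) We have $\cA=\bigoplus\pi\oplus\bigoplus\cA_\chi$, where $\Re\chi\geq0$ and a unitary $\chi$ is identified with $\chi^{-1}$. An element of a summand is a generalized eigenvector of the Hecke operator $\mathsf H_v$ of $K_va(\varpi_v)K_v$ for almost all $v$. The eigenvalues depend only on the summand, and those of distinct summands differ at infinitely many $v$.
\end{enumerate}

By (D), the components of a form $f$ are obtained from $f$ by applying polynomials in the $\mathsf H_v$. They are therefore toroidal if $f$ is, which proves the first assertion of the theorem:
\begin{equation}\label{dec}
\cA_\tor=\bigoplus_\pi(\pi\cap\cA_\tor)\ \oplus\ \bigoplus_\chi(\cA_\chi\cap\cA_\tor).
\end{equation}

\section{Matrices of trace zero: an orthogonality relation}

\begin{notation}
Let $V$ be the space of matrices $x=(x_1,x_2,x_3)=\mat{x_1}{x_2}{x_3}{-x_1}$. The action $x^g=g^{-1}xg$ of $G$ preserves the form $Q(x)=x_1^2+x_2x_3$. We put $e=(0,1,0)$, and take Fourier transforms on $V(\A)$ with respect to $\psi(\tr xy)$ and the self-dual measure.

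Over a field of characteristic not $2$, the non-zero $x$ with $Q(x)=d$ form one orbit. If $d$ is not a square, we call $x$ \emph{elliptic}; then $x_3\neq0$, and the stabilizer $T_x$ is a non-split torus. The other orbits are those of $(c,0,0)$ for $c\neq0$, with stabilizer $A$, and that of $e$, with stabilizer $N$. For a Schwartz--Bruhat function $\Phi$ on $V(\A)$ and $d\in F$, put
$$\theta_d(\Phi,g)=\sum_{x\in V(F),\ Q(x)=d}\Phi(x^g).$$
\end{notation}

\begin{prop}\label{key}
Let $\Phi=\prod\Phi_w\in C_c^\infty(V(\A))$, and suppose that $\widehat\Phi_v$ is supported on elliptic elements of $V(F_v)$ for some finite place $v$. Then for every $d\in F$ and every toroidal $f$,
$$\int_{[G]}\theta_d(\Phi,g)f(g)\,dg=0 .$$
\end{prop}

\begin{proof}
The compact set $Q(\operatorname{supp}\Phi)\subset\A$ contains only finitely many elements of $F$. At one infinite place $w$, multiply $\Phi_w$ by $\beta\circ Q$, where $\beta$ is a smooth function on $F_w$ that is $1$ at $d$ and $0$ at those of these elements that differ from $d$. This changes neither $\theta_d$ nor $\Phi_v$, and it kills $\theta_{d'}$ for all $d'\neq d$. Poisson summation now gives
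$$\theta_d(\Phi,g)=\sum_{x\in V(F)}\Phi(x^g)=\sum_{x\in V(F)}\widehat\Phi(x^g),$$
and only elliptic $x$ contribute to the last sum.

On a Siegel set, we have $g=a(t)g_0$, with $g_0$ in a compact set and $t\geq1$ a real number placed at the infinite places. Since $x^{a(t)}=(x_1,t^{-1}x_2,tx_3)$, and since the contributing $x$ lie in a fixed lattice and have $x_3\neq0$, the sum $\sum|\widehat\Phi(x^g)|$ decreases faster than any power of $t$. So we may integrate against $f$ orbit by orbit. The orbit of $x$ gives
$$\int_{T_x(\A)\bs G(\A)}\widehat\Phi(x^g)\,f_{T_x}(g)\,dg=0.\qedhere$$
\end{proof}

Call a finite place $v$ \emph{good} if $q_v$ is odd and $\psi_v$ has conductor $\cO_v$. Almost all places are good.

\begin{lem}\label{test}
At a good place $v$, there is a $\Phi_v^\circ\in C_c^\infty(V(F_v))$ whose Fourier transform is supported on elliptic elements, such that
$$\Phi_v^\circ(x)=\one_{V(\cO_v)}(x)-q_v\one_{V(\fp_v)}(x)\qquad\text{whenever } Q(x)\in\fp_v .$$
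\end{lem}

\begin{proof}
We drop the index $v$. Fix a non-square $\delta\in\cO/\fp$, let $Y$ be the set of $y\in V(\cO/\fp)$ with $Q(y)=\delta$, and put
$$\Phi^\circ(x)=-q^{-1}\,\one_{V(\cO)}(x)\sum_{y\in Y}\psi(\varpi^{-1}\tr xy).$$
The Fourier transform is supported on the cosets $-\varpi^{-1}y+V(\cO)$, where $Q$ takes non-square values. A point of $Y$ is given by an arbitrary $y_1$ and an arbitrary $y_3\neq0$, and $\tr ey=y_3$. Hence the sum over $Y$ is $q(q-1)$ if $x$ reduces to $0$, and $-q$ if $x$ reduces to a conjugate of $e$. For $x\in V(\cO)$ with $Q(x)\in\fp$, these are the only cases.
\end{proof}

\section{An application of Tate's integral: toroidal Eisenstein series}

Let $\Re\chi\geq0$. The characters $\eta\nm^{1/2}$ with $\eta^2=1$ are exceptional, because $\eta_w=1$ for some $w$. So the Eisenstein series in the following theorem have no pole.

\begin{thm}\label{Eis}
If $\chi$ is not exceptional, then
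$$\cA_\chi\cap\cA_\tor=\langle\, E^{(n)}(\varphi)\ :\ \varphi\in\cP(\chi),\ 0\leq n<m(\chi)\,\rangle .$$
\end{thm}

One inclusion comes from Hecke's formula, and the other from Proposition \ref{key} with $d=0$. We prepare both for arbitrary $\chi$ with $\Re\chi\geq0$.

\begin{lem}[Hecke's formula]\label{hecke}
Let $\varphi=\prod\varphi_w\in\cP(\chi)$, let $T$ be a non-split torus and let $g\in G(\A)$. The integrals $I_w(s)=\int_{T(F_w)}\varphi_{w,s}(tg_w)\,dt$ are holomorphic at $0$, and for large $S$,
$$E^*(\varphi_s)_T(g)=\varepsilon(s)\,L(\chi,\half+s)\,L(\chi\chi_T,\half+s)\prod_{w\in S}I_w(s),$$
where $\varepsilon$ depends only on $\chi$, $T$ and $S$, and $\ord\varepsilon=0$.
\end{lem}

\begin{proof}
The group $T(F)$ acts simply transitively on $B(F)\bs G(F)=\PP^1(F)$, so $E(\varphi_s)_T(g)=\prod_wI_w(s)$ for large $\Re s$. Either $T(F_w)$ is compact, or it is isomorphic to $F_w^\times$ and the integrand is $O(\min(|t|,|t|^{-1})^{1/2+\Re\chi+\Re s})$. Hence $I_w$ is holomorphic at $0$. For almost all $w$, we have $I_w=1$ if $w$ is inert and $I_w=\sum_{j\in\mathbf Z}z^{|j|}$ if $w$ is split, where $z=\chi_w(\varpi_w)q_w^{-1/2-s}$. In both cases,
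$$I_w(s)=L_w(\chi,\half+s)\,L_w(\chi\chi_T,\half+s)\,/\,L_w(\chi^2,1+2s).$$
The right hand side is finite and non-zero at $s=0$ for every $w$, and the formula follows.
\end{proof}

Write $f\in\cA_\chi$ as $f=\Res E(\Psi_s)$. By (B), we have $f_N=\Res\Psi_s+\Res M\Psi_s$. If $\chi^2=1$, we always replace $\Psi_s$ by $\frac12(\Psi_s-M\Psi_{-s})$. Since $s\mapsto-s$ changes the sign of a residue, this does not change $f$, and afterwards $f_N=2\Res\Psi_s$.

\begin{lem}\label{nil}
Suppose that $f=\Res E(\Psi_s)$ is toroidal and that $\Psi_s$ is right $K_w$-invariant for all $w\notin S$. Let $\Phi_S=\prod_{w\in S}\Phi_w\in C_c^\infty(V(F_S))$ satisfy $\Phi_S(0)=0$, and put
$$J_S(s)=\int_{N(F_S)\bs G(F_S)}\Phi_S(e^g)\,\Psi_s(g)\,dg,$$
continued from $\Re s\ll0$. Then $L^S(\chi^{-1},\frac12-s)\,J_S(s)$ is holomorphic at $0$.
\end{lem}

\begin{proof}
Complete $\Phi_S$ to a function $\Phi$ by taking $\Phi_v^\circ$ at one good place $v\notin S$ and $\one_{V(\cO_w)}$ at all other places. For $k\in K$, the function $t\mapsto\Phi(te^k)$ on $\A$ vanishes at $0$. Its integral vanishes too, since its factor at $v$ is $\one_{\cO_v}-q_v\one_{\fp_v}$. By Poisson summation,
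$$\xi(t,k)=\sum_{c\in F^\times}\Phi(ct\,e^k)$$
therefore decreases rapidly both as $|t|\to\infty$ and as $|t|\to0$, uniformly in $k$. Put
$$J(s)=\int_K\int_{F^\times\bs\A^\times}\xi(t,k)\,\chi(t)^{-1}|t|^{1/2-s}\,d^\times t\ \Psi_s(k)\,dk .$$
The inner integral is a Tate integral. For $g=n(b)a(t)^{-1}k$, we have $e^g=te^k$ and $dg=|t|\,db\,d^\times t\,dk$. So the Euler factorization for $\Re s\ll0$ reads
$$J(s)=\bigl(1-\chi_v(\varpi_v)^{-1}q_v^{1/2+s}\bigr)\,L^S(\chi^{-1},\half-s)\,J_S(s).$$
The first factor is non-zero at $0$ because $\Re\chi\geq0$. It remains to show that $J$ is holomorphic at $0$.

The set of elliptic elements is stable under scaling, so Proposition \ref{key} applies to $x\mapsto\Phi(ux)$ for every idele $u$. We take $d=0$. The non-zero $x\in V(F)$ with $Q(x)=0$ are the $ce^\gamma$ with $c\in F^\times$ and $\gamma\in B(F)\bs G(F)$. The decay of $\xi$ allows us to unfold, and we get
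$$\int_K\int_{F^\times\bs\A^\times}\xi(ut,k)\,f_N(a(t)^{-1}k)\,|t|\,d^\times t\,dk=0 .$$
Insert the formula for $f_N$, replace $t$ by $t/u$ and multiply by $|u|^{1/2}$. The result is
$$\chi(u)\Res\bigl(|u|^sJ(s)\bigr)+\chi(u)^{-1}P(\log|u|)=0,$$
where $P$ is a polynomial, and the second term is absent if $\chi^2=1$. Distinct characters are linearly independent over the polynomials in $\log|u|$. Hence $\Res(|u|^sJ(s))=0$ for all $u$, which says that $J$ has no polar part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Eis}]
By Lemma \ref{hecke}, every $E^*(\varphi_s)_T(g)$ vanishes to order at least $m(\chi)$. So $E^{(n)}(\varphi)$ is toroidal for $n<m(\chi)$.

Conversely, let $f=\Res E(\Psi_s)\neq0$ be toroidal, and choose $S$ as in Lemma \ref{nil}. The map $g\mapsto e^g$ identifies $N(F_w)\bs G(F_w)$ with a closed submanifold of $V(F_w)-\{0\}$. So we can choose $\Phi_S$, vanishing near $0$, such that $\Phi_S(e^g)$ is a small bump around a point where the leading Laurent coefficient of $\Psi_s$ is non-zero. Then $\ord J_S=\ord\Psi_s$. As $\chi$ is not exceptional, $L^S(\chi^{-1},\frac12-s)$ has order $m(\chi)$, and Lemma \ref{nil} gives
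\begin{equation}\label{bound}
\ord\Psi_s\geq-m(\chi).
\end{equation}
By (A), the same bound holds for $\Psi_s/L(\chi^2,1+2s)$. Thus $f=\sum_i\Res\bigl(c_i(s)E^*(\varphi_{i,s})\bigr)$ with $\ord c_i\geq-m(\chi)$, and this is a combination of the $E^{(n)}(\varphi_i)$ with $n<m(\chi)$.
\end{proof}

\begin{remark}
Suppose in addition that $\chi^2\neq1$ and $\varphi\neq0$. Applying \eqref{bound} to $s^{-n-1}L(\chi^2,1+2s)\varphi_s$, we see that an individual $E^{(n)}(\varphi)$ is toroidal if and only if $n<m(\chi)$. (For $\chi^2=1$, a derivative may vanish identically.) By Lemma \ref{hecke}, it follows that $L(\chi\chi_T,\frac12)\neq0$ for some $T$. This non-vanishing is an input in \cite{CL} and a consequence here.
\end{remark}

\section{Residues of Eisenstein series}

Let $\chi=\eta\nm^{1/2}$ with $\eta^2=1$, and let $\varphi\in\cP(\chi)$. Up to factorials, the ``derivatives'' of the residue $E^{(-1)}(\varphi)$ in the sense of \cite{CL} are the $E^{(n)}(\varphi)$ with $n\geq0$.

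\begin{thm}\label{nores}
If $E^{(-1)}(\varphi)\neq0$, then no $E^{(n)}(\varphi)$ with $n\geq-1$ is toroidal. No non-zero linear combination of residues, for varying $\eta$, is toroidal.
\end{thm}

\begin{proof}
Take $T$ with $\chi_T=\eta$ if $\eta\neq1$, and any non-split $T$ otherwise. Then $\eta\circ\det$ is $1$ on $T(\A)$, so it is not toroidal. With (B) and \eqref{dec}, this settles residues and their combinations. For almost all $v$, the operator $\mathsf H_v$ multiplies $E^*(\varphi_s)$ by $\lambda(s)=\eta_v(\varpi_v)(q_v^{1+s}+q_v^{-s})$. Hence
$$(\mathsf H_v-\lambda(0))^{n+1}E^{(n)}(\varphi)=\lambda'(0)^{n+1}E^{(-1)}(\varphi).$$
Since $\lambda'(0)\neq0$, the form $E^{(n)}(\varphi)$ is not toroidal either.
\end{proof}

\section{An application of Hecke's integral: toroidal cusp forms}

\begin{thm}\label{cusp}
Let $\pi\subset\cA$ be an irreducible cuspidal representation. Then $\pi\cap\cA_\tor=\pi$ if $L(\pi,\frac12)=0$, and $\pi\cap\cA_\tor=0$ otherwise.
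\end{thm}

\begin{proof}
The intersection is a subrepresentation, so it is $0$ or $\pi$. By (C), we have to show that $\pi\subset\cA_\tor$ if and only if $f_A=0$ for all $f\in\pi$. We may unfold any $\theta_d$ against $f$, because $f$ decreases rapidly and $\sum_x|\Phi(x^g)|$ has moderate growth.

\medskip

\emph{From the non-split tori to the split torus.} Let $f\in\pi$ be toroidal. By (C), it is enough to prove $f_A(1)=0$. Choose a good place $v$ at which $f$ is $K_v$-invariant, say with $\mathsf H_vf=\lambda f$, and put $x=(\varpi_v,0,0)\in V(F)$. Choose $S\not\ni v$ such that $f$ is $K_w$-invariant and $2\varpi_v$ is a unit at all $w\notin S\cup\{v\}$. Take $\Phi_w=\one_{V(\cO_w)}$ at those places and $\Phi_v=\Phi_v^\circ$. Proposition \ref{key} with $d=\varpi_v^2$ gives
$$\int_{A(\A)\bs G(\A)}\Phi(x^g)\,f_A(g)\,dg=0 .$$
We integrate over the places outside $S$, using $g_w=n(b)k$ with measure $db\,dk$. Since $x^{n(b)}=(\varpi_v,2\varpi_vb,0)$, the value of $\Phi_w(x^{g_w})$ is $\one_{\cO_w}(b)$ for $w\neq v$, and it is $\one_{\fp_v^{-1}}(b)-q_v\one_{\cO_v}(b)$ for $w=v$. For $g\in G(F_S)$, these integrations therefore replace $f_A(g)$ by
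$$\sum_{b\in\fp_v^{-1}/\cO_v}f_A(g\,n(b))-q_vf_A(g)=(\lambda-1-q_v)\,f_A(g).$$
The equality holds because $\mathsf H_v$ is the sum of the right translations by the $a(\varpi_v)n(b)$ and by $a(\varpi_v)^{-1}$ in $G(F_v)$, and $f_A$ is left $A(\A)$-invariant. We have $\lambda\neq q_v+1$, since otherwise $\pi_v$ would be the trivial representation. Hence
$$\int_{A(F_S)\bs G(F_S)}\Phi_S(x^g)f_A(g)\,dg=0$$
for every $\Phi_S$. Small bumps around $x$ give $f_A(1)=0$.

\medskip

\emph{From the split torus to the non-split tori.} Here we follow Waldspurger's method \cite{Wald80} of lifting to the metaplectic group and back. Recall from \cite{Weil64} that the double cover $\widetilde\SL_2(\A)$ has a representation $\omega$ on the Schwartz--Bruhat space of $V(\A)$ that commutes with $G(\A)$. The cover splits over $\SL_2(F)$ and over the group $U(\A)$ of the matrices $u(b)=\mat1b01$, and
$$\omega(u(b))\Phi=\psi(bQ)\Phi,\qquad \omega\mat01{-1}0\Phi=\widehat\Phi .$$
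For a row vector $z\in F^2$, put
$$\vartheta_z(\Phi)=\sum_{c\in F}\int_\A\Phi(c,b,z_1)\,\psi(bz_2)\,db .$$
Then $\vartheta_z(\omega(\gamma)\Phi)=\vartheta_{z\gamma}(\Phi)$ for $\gamma\in\SL_2(F)$. Indeed, this is immediate for $\gamma=u(b)$, and for $\gamma=\mat01{-1}0$ it follows from Fourier inversion and Poisson summation in $c$. Write $\Phi_g(x)=\Phi(x^g)$. By Poisson summation in $x_2$, the kernel $\theta(\sigma,g)=\sum_{x\in V(F)}(\omega(\sigma)\Phi)(x^g)$ equals $\sum_z\vartheta_z(\omega(\sigma)\Phi_g)$, that is,
\begin{equation}\label{mixed}
\theta(\sigma,g)=\vartheta_{(0,0)}(\omega(\sigma)\Phi_g)+\sum_{\gamma\in U(F)\bs\SL_2(F)}\vartheta_{(0,1)}(\omega(\gamma\sigma)\Phi_g).
\end{equation}
On Siegel sets, $\sigma$ and $g$ act by dilations on a bounded family of Schwartz--Bruhat functions. So these sums, taken with absolute values, have moderate growth with an exponent independent of $\Phi$.

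Now let $f$ be a cusp form with $f_A=0$, and put $\Theta(\sigma)=\int_{[G]}\theta(\sigma,g)f(g)\,dg$. The $d$-th Fourier coefficient of $\Theta$ along $U$ is
$$\Theta_d(\sigma)=\int_{[G]}\theta_d(\omega(\sigma)\Phi,g)f(g)\,dg .$$
It vanishes whenever $d$ is a square or zero, because $f_A$, $f_N$ and $\int_{[G]}f$ vanish. In particular, $\Theta$ has uniform moderate growth and no constant term, so it decreases rapidly. We may thus define
$$\Xi(g)=\int_{\SL_2(F)\bs\widetilde\SL_2(\A)}\theta(\sigma,g)\,\overline{\Theta(\sigma)}\,d\sigma,\qquad\text{and}\qquad\int_{[G]}\Xi f=\int|\Theta|^2 .$$
Insert \eqref{mixed} and unfold the sum over $\gamma$. As a function of $b$, the term $\vartheta_{(0,1)}(\omega(u(b)\sigma)\Phi_g)$ involves only the characters $\psi(c^2b)$ with $c\in F$. Since $\Theta_{c^2}=0$, this sum contributes nothing to $\Xi$. The remaining term is left $N(\A)$-invariant in $g$, because $(c,b,0)^{n(y)}=(c,b+2cy,0)$. So $\Xi$ is left invariant under $N(\A)$ and $G(F)$, hence under the image of $\SL_2(\A)$. It is then a function of $\det g$, and is orthogonal to the cusp form $f$. We conclude that $\Theta=0$. For elliptic $x\in V(F)$, this gives
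$$0=\Theta_{Q(x)}(1)=\int_{T_x(\A)\bs G(\A)}\Phi(x^g)f_{T_x}(g)\,dg .$$
Since $\Phi$ is arbitrary and $g\mapsto x^g$ embeds $T_x(\A)\bs G(\A)$ as a closed subset of $V(\A)$, we find $f_{T_x}=0$.
\end{proof}

\section{A correction: exceptional characters}\label{sec:exc}

For exceptional $\chi$, the function $L^S(\chi^{-1},\frac12-s)$ in Lemma \ref{nil} has trivial zeros. We show that they, too, give toroidal forms.

\begin{notation}
Let $\chi$ be exceptional. Call a place $w$ \emph{exceptional} if $L_w(\chi^{-1},s)$ has a pole, necessarily simple, at $\frac12$. This means that $\mu_w=\chi_w\nm_w^{-1/2}$ is $1$ for finite $w$, is $t^a$ for real $w$, or is $t^a\bar t^{\,b}$ for complex $w$, with integers $a,b\geq0$. In particular, $\Re\chi\geq\frac12$. At such a place, the polynomials $x\mapsto\mu_w(\tr xy)$ with $y\in V(F_w)$ span a finite-dimensional space $W_w$. Call a vector $\varphi_w$ of the local principal series \emph{special} if
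$$\int_{K_w}P(e^k)\,\varphi_w(k)\,dk=0\qquad\text{for all }P\in W_w .$$
The special vectors form a proper subrepresentation of finite codimension. For a non-zero $\varphi=\prod\varphi_w\in\cP(\chi)$, let $r(\varphi)$ be the number of exceptional places at which $\varphi_w$ is special.

If $\chi=\eta\nm^{1/2}$ with $\eta^2=1$, put $\ell_w(\varphi_w)=\int_{K_w}\eta_w(\det k)\varphi_w(k)\,dk$. We set $\kappa(\varphi)=r(\varphi)-1$ if $\chi$ has this form and $\ell_w(\varphi_w)\neq0$ at every non-exceptional place. In all other cases, we set $\kappa(\varphi)=r(\varphi)$.
\end{notation}

\begin{thm}\label{exc}
If $\chi$ is exceptional, then
$$\cA_\chi\cap\cA_\tor=\langle\, E^{(n)}(\varphi)\ :\ \varphi=\textstyle\prod\varphi_w\in\cP(\chi),\ 0\leq n<\kappa(\varphi)\,\rangle .$$
\end{thm}

\begin{proof}
\emph{These forms are toroidal.} Let $T=T_y$ with $y\in V(F)$ elliptic. The set $B(F_w)T(F_w)$ has full measure in $G(F_w)$. So $\int_{K_w}H(k)\,dk=\int_{T(F_w)}H(tg_w)\,dt$ for functions $H$ with $H(n(b)a(t)h)=|t|H(h)$. Put $\mu_{w,s}=\chi_w\nm_w^{s-1/2}$ and take $H(h)=\mu_{w,s}(\tr e^hy^{g_w})\varphi_{w,s}(h)$. In the notation of Lemma \ref{hecke}, this gives
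\begin{equation}\label{local}
\mu_{w,s}(y_3)\,I_w(s)=\int_{K_w}\mu_{w,s}(\tr e^ky^{g_w})\,\varphi_w(k)\,dk .
\end{equation}
Thus $I_w(0)=0$ if $\varphi_w$ is special. The product of the two $L$-series in Lemma \ref{hecke} has a simple pole if $\chi=\eta\nm^{1/2}$ with $\eta\in\{1,\chi_T\}$, and is holomorphic otherwise. In the first case, the choice $H=(\eta_w\circ\det)\varphi_w$ shows that $I_w(0)=\pm\ell_w(\varphi_w)$ for all $w$. So we always have $\ord E^*(\varphi_s)_T(g)\geq\kappa(\varphi)$, and $E^{(n)}(\varphi)$ is toroidal for $n<\kappa(\varphi)$. If such an $n$ is negative, then $E^{(n)}(\varphi)=0$ by (B) and Theorem \ref{nores}.

\medskip

\emph{Bounding the poles.} Let $f=\Res E(\Psi_s)$ be toroidal. Choose $S$ as in Lemma \ref{nil}, containing a non-exceptional place if there is one. Write $\Psi_s=\sum c_\varphi(s)\varphi_s$, where $\varphi_w$ is the normalized spherical vector for $w\notin S$ and runs through a finite linearly independent set $\cB_w$ for $w\in S$. At exceptional places, we arrange that the non-special members of $\cB_w$ are independent modulo special vectors. If $\chi^2=\nm$, we arrange at the other places that at most one member has $\ell_w\neq0$.

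Fix one $\varphi$. For $w\in S$, we choose $\Phi_w$ such that $\int_{N(F_w)\bs G(F_w)}\Phi_w(e^g)\varphi'_{s}(g)\,dg$ vanishes identically for all $\varphi'\neq\varphi_w$ in $\cB_w$. There are two ways to do so.
\begin{itemize}
\item Take $\Phi_w$ vanishing near $0$, with $\Phi_w(te^k)=\alpha(t)\beta(k)$ for $t$ in $\mathbf R_{>0}$ or $\varpi_w^{\mathbf Z}$. Here $\alpha$ is a small bump at $1$, and $\beta$ is a smooth function on $(N\cap K_w)\bs K_w$ that is dual to $\varphi_w$ with respect to $\cB_w$. The integral for $\varphi_w$ has order $0$.
\item If $w$ is exceptional and $\varphi_w$ is not special, take $\Phi_w=P\alpha$. Here $P\in W_w$ is dual to $\varphi_w$, and $\alpha\in C_c^\infty(V(F_w))$ is $K_w$-invariant with $\alpha(0)=1$. The integral for $\varphi_w$ is $\int\alpha(te)|t|^{-s}d^\times t$, which has order $-1$.
\end{itemize}
If $\chi\neq\nm^{1/2}$, then $m(\chi)=0$ and $S$ contains a non-exceptional place; we use the second choice wherever it is available. If $\chi=\nm^{1/2}$, then $m(\chi)=-1$; we do the same, except that we insist on the first choice at one place. In both cases $\Phi_S(0)=0$. The order of $L^S(\chi^{-1},\frac12-s)$ is $m(\chi)$ plus the number of exceptional places in $S$. So in both cases, Lemma \ref{nil} gives $\ord c_\varphi\geq-r(\varphi)$. This proves the theorem for $\chi^2\neq\nm$.

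\medskip

\emph{The case $\chi=\eta\nm^{1/2}$ with $\eta^2=1$.} After subtracting forms in the asserted span, we have $f=\sum b_\varphi\Res\bigl(s^{-r(\varphi)}E(\varphi_s)\bigr)$, where the $b_\varphi$ are constants and only $\varphi$ with $\kappa(\varphi)=r(\varphi)-1$ occur. We must show that all $b_\varphi$ vanish. These $\varphi$ agree outside the set $S'$ of exceptional places in $S$. Take $T=T_y$ split at $S'$, with $\chi_T=\eta$ if $\eta\neq1$. For $g\in G(F_{S'})$, Lemma \ref{hecke} and \eqref{local} show that $f_T(g)$ is a non-zero constant times
$$\sum_\varphi b_\varphi\prod_{w\in S'}U_{\varphi_w}(g_w),$$
where $U_{\varphi_w}$ is a non-zero constant for the (at most one) non-special member of $\cB_w$, and
$$U_{\varphi_w}(g_w)=\int_{K_w}\log|\tr e^ky^{g_w}|\;\varphi_w(k)\,dk$$
for special $\varphi_w$. It suffices to show that the $U_{\varphi_w}$ with $\varphi_w\in\cB_w$ are linearly independent, that is, that a special vector $\varphi_w$ with constant $U_{\varphi_w}$ is zero.

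Regard $\varphi_w(k)\,dk$ as a measure $\rho$ on $\PP^1(F_w)$; it has total mass zero. Up to a factor of absolute value $1$, the trace $\tr e^ky^{g_w}$ is a quadratic form in the bottom row of $k$. As $g_w$ varies, its zeros run through all pairs of distinct points of $\PP^1(F_w)$. Moving one zero and fixing the other, we see that $\int\log|z-z_1|\,d\rho(z)$ does not depend on $z_1\in F_w$. Away from $0$, the Fourier transform of $\log|z|$ is a non-zero multiple of $|z|^{-1}$. Hence $\rho=0$.
\end{proof}

\begin{remark}\label{examples}
The following examples use only the first step of the proof. Let $F=\Q$ and $\chi=\nm^{5/2}$, so that $\mu_\infty(t)=t^2$. The functions $k\mapsto(\tr e^ky)^2$ involve only the weights $0,\pm2,\pm4$. Hence a vector of weight $6$ is special, and the classical series $E_6$ is toroidal, although $L(\chi,\frac12)\neq0$. In the same way, every exceptional $\chi$ with $\chi^2\neq\nm$ gives toroidal Eisenstein series that come from no zero of the complete $L$-series. So the hypothesis of Theorem \ref{Eis} cannot be dropped.

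If $\chi=\nm^{1/2}$ and $\varphi$ is special at two places, then $E^*(\varphi_s)$ has no pole, and its value at $0$ is a non-zero toroidal form. This value is not a residue, but it lies in the space called $\mathcal R$ in \cite[\S5]{CL}, as a ``derivative'' of a residue that is zero. So the equality $\mathcal R_\tor=\{0\}$ stated there has to be read as Theorem \ref{nores}.
\end{remark}

\end{document}
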